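\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Upper bounds for blockers and obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an {\em obstacle representation} of a graph, the vertices are points in the plane, and two of them are adjacent exactly when the segment between them meets no obstacle. The best known upper bound on the number of obstacles needed for $n$ vertices is $O(n\log n)$. It has been conjectured that $\Omega(n\log n)$ points are needed to block all segments spanned by $n$ points in general position. We go below $n\log n$ in both problems when the segments are allowed to lie on pseudolines: there is a pseudolinear drawing of $K_n$ whose edges are all blocked by $O(n\log\log n)$ points, and every graph has a pseudolinear representation with $O(n\log\log n)$ obstacles. For straight-line representations in which the obstacles are segments, we show that the worst case is $\Theta(n^2/\log n)$.
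\end{abstract}

\section{Introduction}

Place the vertices of a graph $G$ at points of the plane, no three on a line, and choose some connected polygonal {\em obstacles} that contain no vertex. This is an {\em obstacle representation} of $G$ if the edges of $G$ are precisely the pairs whose connecting segment misses all obstacles. The least possible number of obstacles is the {\em obstacle number} ${\rm obs}(G)$. Logarithms are to the base $2$.

Alpert, Koch, and Laison \cite{AKL} defined this parameter and asked whether it is $O(n)$ for all graphs on $n$ vertices. Mukkamala, Pach, and P\'alv\"olgyi \cite{MPP} found graphs with ${\rm obs}(G)=\Omega(n/\log n)$. Their bound was raised to $\Omega(n/(\log\log n)^2)$ by Dujmovi\'c and Morin \cite{DM}, and to $\Omega(n/\log\log n)$ by Balko et al.\ \cite{B+}. The best upper bound is $n\lceil\log n\rceil-n+1$, due to Balko, Cibulka, and Valtr \cite{BCV}.

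The {\em blocking problem}, also discussed in \cite{MPP}, is the case in which the graph is empty and the obstacles are points. Let $b(n)$ be the least number of points that can meet all open segments spanned by some set of $n$ points, no three on a line. Pach \cite{Pach} proved that $b(n)\le n2^{O(\sqrt{\log n})}$. For linear lower bounds, see \cite{DPT,M,S}. Points in convex position need $\Omega(n\log n)$ blockers \cite{DPT,M}, and Pinchasi conjectured that $b(n)=\Omega(n\log n)$; see \cite{PW}.

P\'or and Wood \cite{PW} observed that $2n-3$ blockers suffice if the segments are replaced by curves that pairwise meet at most once. Following a suggestion of Langerman, they proposed studying the problem for pseudolines. An {\em arrangement of pseudolines} is a family of simple curves, unbounded in both directions, any two of which meet exactly once and cross there. A {\em pseudolinear drawing} of $K_n$ consists of $n$ vertices and an arrangement of $\binom n2$ pseudolines, one through each pair of vertices and through no other vertex. The pair $uv$ is drawn as the {\em arc} of its pseudoline between $u$ and $v$. As far as we know, Pach's bound has also been the best one for these drawings. Our main result shows that the pseudolinear form of Pinchasi's conjecture is false.

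\begin{theorem}\label{blockers}
For every $n\ge2$, there is a pseudolinear drawing of $K_n$ and a set of at most
$$(6\lceil\log\log n\rceil+1)\,n$$
points, none of them a vertex, that meets every arc.
\end{theorem}

Define {\em pseudolinear obstacle representations} as above, with the arcs of a pseudolinear drawing of $K_n$ in place of the segments. Let ${\rm obs}_p(G)$ be the least number of obstacles in such a representation, so that ${\rm obs}_p(G)\le{\rm obs}(G)$. The extra freedom does not make the problem trivial, but it lets us improve on the bound of \cite{BCV}.

\begin{theorem}\label{obstacles}
(i) Every graph $G$ on $n\ge2$ vertices satisfies
$${\rm obs}_p(G)\le(6\lceil\log\log n\rceil+1)\,n,$$
and one drawing serves for all of these graphs.

(ii) There are graphs $G$ on $n$ vertices with ${\rm obs}_p(G)=\Omega(n/\log n)$.
\end{theorem}

Thus, no argument that remains valid for pseudolines can give a lower bound of order $n\log n$, either for $b(n)$ or for the obstacle number.

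Our last result is about straight-line representations. The {\em segment obstacle number} ${\rm obs}_s(G)$ is the least number of obstacles when each of them has to be a segment. By counting order types, it was shown in \cite{MPP} that some graphs have ${\rm obs}_s(G)=\Omega(n^2/\log n)$. We know of no earlier upper bound that is $o(n^2)$. The counting bound turns out to be tight.

\begin{theorem}\label{segments}
Every graph $G$ on $n\ge2$ vertices satisfies
$${\rm obs}_s(G)=O(n^2/\log n).$$
\end{theorem}

The lower bound of \cite{MPP} also applies to the total number of sides of arbitrary polygonal obstacles. Hence the worst case of that quantity is $\Theta(n^2/\log n)$ as well.

Two questions are not settled here. P\'or and Wood conjectured that pseudolinear drawings need a superlinear number of blockers; Theorem~\ref{blockers} comes within a factor of $\log\log n$ of refuting this, but does not refute it. Also, we do not claim that our drawings can be straightened, so the order of magnitude of $b(n)$ and of the largest ${\rm obs}(G)$ remains open.

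Sections 2, 3, and 4 contain the proofs of the three theorems, in order.

\section{Proof of Theorem \ref{blockers}}

We start from a grid. It has only linearly many midpoints, a fact that also underlies Pach's construction \cite{Pach}, but it has up to $\sqrt n$ points on a line. We replace the points of each line by a smaller copy of the whole construction. Every point lies on many lines, so the difficulty is to make all these copies share their blockers. This is best done in the language of allowable sequences.

An {\em allowable sequence} is a sequence of orderings of a finite set of symbols such that each {\em move} from one ordering to the next reverses a block of consecutive symbols, and every pair of symbols is reversed exactly once.

\medskip
\noindent{\bf Theorem A.} [Goodman, Pollack \cite{GP}] {\em For every allowable sequence, there is a set of points in the plane, one for each symbol, and an arrangement of pseudolines, one for each move, with the following property. The pseudoline of a move passes through the points of the reversed block, in their order, and has the points preceding the block strictly on one side and those following it strictly on the other. Conversely, every pseudolinear drawing of $K_n$ is obtained in this way from an allowable sequence whose moves reverse blocks of length two.}
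\medskip

A {\em sorting} of $[k]=\{1,\dots,k\}$ is a sequence of orderings $\pi_0,\dots,\pi_N$ of $[k]$ that begins with the increasing order and ends with the decreasing one. Each step is either {\em idle}, with $\pi_s=\pi_{s-1}$, or swaps two neighbors, and every pair is swapped exactly once.

A {\em route} is a sequence $R=(R_0,\dots,R_N)$, where $R_s$ is an initial segment of $\pi_s$, such that every element changes its membership in $R_s$ at most once. Think of a token standing just after $R_s$. If $u<v$ are swapped in step $s$, we say that $R$ {\em blocks} $uv$ if
$$R_{s-1}\cap\{u,v\}=\{u\}\qquad\mbox{and}\qquad R_s\cap\{u,v\}=\{v\}.$$

For $w\in[k]$, let $I_s^+(w)$ be the initial segment of $\pi_s$ that ends with $w$, and let $I_s^-(w)=I_s^+(w)\setminus\{w\}$. Both $I^+(w)$ and $I^-(w)$ are routes. We need two more kinds.

\begin{itemize}
\item A {\em right companion} of $w$ is a route that always contains $w$ and agrees with $I^+(w)$ at $s=0$ and at $s=N$. A {\em left companion} of $w$ is a route that never contains $w$ and agrees with $I^-(w)$ at $s=0$ and at $s=N$.
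\item For $w<k$, the {\em switch} of $w$ follows $I^+(w)$ until $w$ and $w+1$ are swapped, and follows $I^-(w)$ from then on. It is a route, it leads from $[w]$ to $[k]\setminus[w]$, and it blocks the pair $\{w,w+1\}$.
\end{itemize}

A companion ends next to $w$, on the side where it started. This is what allows us to use it again on the next line through $w$.

\begin{lemma}\label{companions}
Let $j\ge0$ and $k\le2^{2^j}$. There is a sorting of $[k]$, with $3j$ left and $3j$ right companions of each element, such that every pair $uv$ with $v-u\ge2$ is blocked by one of these companions.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$, there is no pair to block. Let $j\ge1$ and $m=2^{2^{j-1}}$, so that $k\le m^2$. Identify $i\in[k]$ with the point
$$(i,\ i\bmod m),$$
and call the set of these points $P$. No line contains more than $m$ of them. Indeed, a horizontal line contains at most $\lceil k/m\rceil$, and any other line contains at most one at each of the $m$ heights.

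Let $X$ be the set of midpoints of pairs in $P$ that do not themselves belong to $P$. A midpoint has the form $(\sigma/2,\tau/2)$, where $\sigma$ and $\tau$ are integers with $\tau\equiv\sigma\pmod m$ and $0\le\tau\le2m-2$. So each $\sigma$ allows at most two values of $\tau$, and for $\sigma=2w$ one of them gives the point $w\in P$. Hence, for each $w\in[k]$, at most three points of $X$ have abscissa $w$ or $w+1/2$. We {\em assign} these points to $w$.

\medskip
{\em The sorting.} Order the points $(x,y)$ of $P\cup X$ by the value of $y-\theta x$, and let $\theta$ increase from $-\infty$ to $\infty$. At first the abscissae are increasing, and at the end they are decreasing. For every nonvertical line $\ell$ with at least two points of $P\cup X$, the points on $\ell$ form a block that is reversed when $\theta$ passes the slope of $\ell$. We perform the reversals for parallel lines one after another.

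Now look only at the ordering of $P$. The line $\ell$ reverses the increasing block $B=\ell\cap P$, which has at most $m$ elements. Replace this reversal by a {\em phase}, consisting of one idle step followed by the sorting of $B$ given by the induction hypothesis. Every pair of $P$ lies on exactly one line, so the phases together form a sorting of $[k]$. A route for the sorting of $B$ becomes a sequence of initial segments of $P$, for the duration of the phase, when we add to it all elements that precede $B$. We use this identification below.

\medskip
{\em Inherited companions.} Let $w\in[k]$ and $1\le c\le3(j-1)$. We define the $c$th right companion of $w$. In a phase with $w\in B$, it follows the $c$th right companion of $w$ in the sorting of $B$. At all other times it follows $I^+(w)$. These pieces fit together, since each begins and ends on $I^+(w)$. An element $p\ne w$ changes its membership only in the phase of the line through $p$ and $w$, and only once there. So we do get a right companion. Left companions are defined in the same way, using $I^-(w)$.

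By induction, these companions block every pair that is not consecutive among the points of $P$ on its line.

\medskip
{\em Routes of midpoints.} For $g\in X$, we define a route $R^g$. Between two phases, it is the set of elements of $P$ that precede $g$ in the ordering of $P\cup X$. In the phase of $\ell$, there are two cases.
\begin{itemize}
\item If $g$ lies on $\ell$ between two consecutive points $a<b$ of $B$, then $R^g$ follows the switch of $a$ in the sorting of $B$. This has the right values at both ends of the phase, and it blocks $ab$.
\item Otherwise, the set of predecessors of $g$ at the end of the phase contains all of $B$ or none of it. Then $R^g$ takes this value in the idle step and keeps it throughout the phase.
\end{itemize}
An element $p\in P$ can change its membership only in the phase of the line through $p$ and $g$, and at most once there. Thus $R^g$ is a route.

\medskip
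{\em New companions.} Suppose that $g$ is assigned to $w$, and put
$$U_s=R^g_s\cup I_s^+(w),\qquad L_s=R^g_s\cap I_s^-(w).$$
These are initial segments of $\pi_s$, with $w\in U_s$ and $w\notin L_s$ for all $s$. An element $p<w$ lies to the left of both $w$ and $g$. It starts in all of $R^g$, $I^+(w)$, and $I^-(w)$, and leaves each of them once. So it starts in $U$ and $L$, and leaves each of them once. Similarly, an element $p>w$ lies to the right of both $w$ and $g$, and it enters each of $U$ and $L$ once. Hence $U$ is a right companion of $w$, and $L$ is a left companion.

We add $U$ and $L$ for every $g\in X$. Each element receives at most three new companions on each side, and we fill up to $3j$ with copies of $I^+(w)$ and $I^-(w)$.

It remains to consider a pair $u<v$ that is consecutive on its line and satisfies $v-u\ge2$. Its midpoint $g$ belongs to $X$, and $R^g$ blocks $uv$, say in step $s$. The point $g$ is assigned to $w=\lfloor(u+v)/2\rfloor$, which differs from $u$ and $v$. If $w$ precedes the pair in step $s$, then $U$ agrees with $R^g$ at times $s-1$ and $s$. If $w$ follows the pair, then $L$ does. In either case, a companion of $w$ blocks $uv$.
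\end{proof}

Call a route {\em complete} if every element changes its membership exactly once. Next, we turn complete routes into points.

\begin{lemma}\label{realize}
Suppose that a sorting of $[n]$ has $b$ complete routes that together block all pairs. Then there is a pseudolinear drawing of $K_n$ and a set of $b$ points, none of them a vertex, that meets every arc.
\end{lemma}

\begin{proof}
Call the elements of $[n]$ {\em letters}, and introduce a {\em token} for each route. We construct a sequence of orderings of the letters and tokens, using two kinds of moves: a swap of two neighbors that are not both letters, and the reversal of a block $u,x,v$ in which $u,v$ are letters and $x$ is a token. After step $s$ of the sorting has been carried out, the letters will be in the order $\pi_s$, and those preceding the token of $R$ will form the set $R_s$.

For an idle step, just move each token to its new place. Suppose that step $s$ swaps $u<v$. Choose one route that blocks $uv$, and let $x$ be its token. If the token of another route $R$ stands between $u$ and $v$, move it past $v$ if $v\in R_s$. If $v\notin R_s$, then also $u\notin R_s$, and we move it past $u$. Now reverse the block $u,x,v$, and then move every token to its new place. In this step, the token of $R$ crosses precisely the letters in the symmetric difference of $R_{s-1}$ and $R_s$, each of them once. Altogether, every token crosses every letter exactly once.

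Two tokens $x$ and $y$ may have been swapped more than once. In that case, delete two of their swaps and exchange the names $x$ and $y$ between these two moments. At each of the two moments, every letter is on the same side of $x$ as of $y$. So in between, it is crossed by both of them or by neither. Therefore each token still crosses each letter exactly once. The number of moves has decreased, and after repeating this we may assume that any two tokens are swapped at most once.

The last ordering now differs from the reverse of the first only within groups of tokens that have no letter between them. Swapping neighboring tokens that have not yet been swapped, we complete the sequence to an allowable sequence. Apply Theorem~A, and keep only the pseudolines of the moves $u,x,v$. There is one for each pair of letters, it contains no third letter, and its token lies between $u$ and $v$.
\end{proof}

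\begin{proof}[Proof of Theorem \ref{blockers}]
Apply Lemma~\ref{companions} with $k=n$ and $j=\lceil\log\log n\rceil$. Add the $n-1$ switches, which block the pairs $\{w,w+1\}$. The switches are complete. A companion of $w$ becomes complete if we let it cross $w$ in an extra idle step at the end. We have $6jn+n-1$ complete routes that block all pairs, and Lemma~\ref{realize} gives the drawing.
\end{proof}

\section{Proof of Theorem \ref{obstacles}}

For the upper bound, we open up each blocker into a face that touches all the arcs through it. Balko, Cibulka, and Valtr \cite{BCV} achieved this for straight-line drawings of $K_{n,n}$ by perturbing the vertices. With pseudolines, it can be done at each blocker separately.

\begin{proof}[Proof of Theorem \ref{obstacles}(i)]
Take the drawing and the blockers given by Theorem~\ref{blockers}. Around the blockers, choose small disjoint discs that contain no vertex. After a homeomorphism of the plane, we may assume that the disc centered at the blocker $x$ meets only the pseudolines through $x$, and that these run along diameters.

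Shift the middle part of each diameter sideways by a small distance $\delta$, and reconnect it near the boundary of the disc. Any two of these curves still cross exactly once in the disc, so the drawing remains pseudolinear. Each of them touches the circle of radius $\delta$ around $x$ at a point that lies on none of the others, and none of them enters this circle.

Given $G$, identify its vertices with those of the drawing in any way. Let $O_x$ be the convex hull of $x$ and the touching points of those arcs that represent non-edges of $G$. It meets precisely these arcs, and so does a slightly larger polygon. Every arc passed through some blocker, so these polygons form a representation of $G$.
\end{proof}

For the lower bound, we cut the vertex set into small separated groups, as in \cite{MPP}. The count of order types used there is not available for pseudolines, and we replace it by one forbidden subgraph.

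Call a non-edge $uv$ {\em enclosed} if $u$ and $v$ have common neighbors $a$ and $b$ on opposite sides of the pseudoline through $u$ and $v$. The arcs $ua,av,vb,bu$ then form a simple closed curve, which crosses that pseudoline at $u$ and $v$ and meets it nowhere else. So the open arc $uv$ lies inside the curve. No obstacle meets the curve, and hence any obstacle that meets $uv$ lies inside it.

\begin{lemma}\label{grid}
Let $H$ be the complement of the $114\times114$ grid graph. In every pseudolinear drawing of the complete graph on $V(H)$, some non-edge of $H$ is enclosed.
\end{lemma}

\begin{proof}
Take an allowable sequence of the drawing. Let $L$ and $R$ be the first and second halves of its initial ordering. We use the standard count of swaps near the ends of the ordering; see \cite{AG}.

The number of elements of $R$ in the first $i+1$ places never decreases. It increases whenever an element of $L$ is swapped with an element of $R$ while exactly $i$ symbols precede them. So there are at most $i+1$ such swaps. The same holds at the other end. Consequently, at most $2(1+\dots+7)=56$ pairs in $L\times R$ have at most six vertices on one side of their pseudoline.

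On the other hand, at least $57$ edges of the grid join $L$ to $R$. Indeed, if each of $L$ and $R$ contains a whole row, then every column contains such an edge. Otherwise, one of them contains no whole row. It meets at least $57$ rows, and each of these contains such an edge.

Thus some edge $uv$ of the grid has at least seven vertices on each side. All but at most six of the other vertices are common neighbors of $u$ and $v$ in $H$. So $uv$ is enclosed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstacles}(ii)]
The complete graph $K_k$ contains $\Omega(k^2)$ edge-disjoint cliques of size $|V(H)|$. Therefore, in a uniformly random graph, a given set of $k$ vertices contains no induced copy of $H$ with probability $2^{-\Omega(k^2)}$. Let $k=\lceil C\log n\rceil$, where $C$ is a large constant. By the union bound, there is a graph $G$ on $n$ vertices in which every $k$ vertices contain an induced copy of $H$.

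Consider a pseudolinear representation of $G$ and its allowable sequence. Let $z$ be the first symbol of the initial ordering, and list the other vertices as $v_1,\dots,v_{n-1}$, in the order in which they are swapped with $z$. The pseudoline through $z$ and $v_i$ separates $v_1,\dots,v_{i-1}$ from $v_{i+1},\dots,v_{n-1}$. Cut the list into $\lfloor n/(k+1)\rfloor$ groups of $k$ consecutive vertices, leaving out one vertex between any two consecutive groups.

By Lemma~\ref{grid}, each group spans a closed curve with an obstacle inside. Any two groups lie strictly on opposite sides of some pseudoline. So do their arcs, and hence so do the interiors of their curves. Thus these obstacles are distinct, and there are $\Omega(n/\log n)$ of them.
\end{proof}

\section{Proof of Theorem \ref{segments}}

We have to make a typical segment block about $\log n$ non-edges. Suppose that the rows and the columns of a matrix are drawn as equally spaced points on two parallel lines. Then a short segment can cross exactly those connections that correspond to a given {\em progression}, that is, a set of positions
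$$\{(i+tp,\ j-tq):0\le t<k\},$$
where $k\ge1$ and $p,q$ are coprime positive integers. So we first prove a covering statement for matrices. Its proof is a simple form of the semi-random method of R\"odl \cite{R}.

\begin{lemma}\label{cover}
Permute the rows and the columns of an $m\times m$ zero-one matrix independently and uniformly at random. The least number of progressions whose union is exactly the set of positions of the ones has expectation $O(m^2/\log(2m))$.
\end{lemma}

\begin{proof}
A single position is a progression, so we may assume that $m$ is large. Let $\rho_0>0$ be the proportion of ones. We work in stages $s=1,\dots,S$, where $S=\lceil\log\log m\rceil$. Define
$$\Lambda_s=\frac{\log m}{40s^2},\qquad
k_s=1+\left\lfloor\frac{\Lambda_s}{\log(2/\rho_{s-1})}\right\rfloor,\qquad
x_s=\rho_{s-1}^{\,k_s-1},$$
$$N_s=\lceil1/x_s\rceil,\qquad \rho_s=\rho_{s-1}(1-x_s)^{N_s}.$$
If $\rho_s=0$, we omit the later stages. We have
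$$k_s\le1+\Lambda_s,\qquad N_s\le2^{\Lambda_s+1},\qquad 1\le N_sx_s\le2,\qquad \rho_s\le\rho_{s-1}/2.$$

For each stage, we choose a set $D_s$ of $N_s$ vectors of the form $(p,-p-1)$, with $1\le p\le\sqrt m$. An {\em offset} is a formal sum $\sum_st_sd_s$, where $d_s\in D_s$ and the $t_s$ are integers with $|t_s|<k_s$. Terms with $t_s=0$ are dropped. Since $\sum_s\Lambda_s\le(\pi^2/240)\log m$, the number of offsets is at most
$$\prod_s2k_sN_s\le m^{\pi^2/240}(4\log m)^S\le r:=m^{1/20}.$$
If the numbers $p$ are chosen independently and uniformly, two given offsets agree in a given coordinate with probability at most $1/\lfloor\sqrt m\rfloor$. So we can fix the sets $D_s$ in such a way that any two distinct offsets differ in both coordinates.

Extend the matrix by zeros to all of $\mathbb Z^2$. For each $s$ and each $d\in D_s$, partition $\mathbb Z^2$ into {\em blocks} of the form $\{z,z+d,\dots,z+(k_s-1)d\}$. Initially, the positions of the ones are {\em alive}. In stage $s$, select all blocks of this stage that are entirely alive at its start, and then kill their positions. After the last stage, select each surviving position by itself. The selected sets are progressions, and their union is the set of ones.

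Let each selected set distribute one unit of cost equally among its positions. The cost $c(z)$ of a position $z$ is at most $1+\sum_sN_s\le r$. It depends only on the entries at the positions $z+o$, where $o$ is an offset.

Suppose first that all entries of $\mathbb Z^2$ are independent, each equal to one with probability $\rho_0$. We claim that every position is alive after stage $s$ with probability $\rho_s$. Consider the positions in the $N_s$ blocks of stage $s$ that contain $z$. Their states after stage $s-1$ depend on pairwise disjoint sets of entries, because distinct offsets are distinct vectors. So these states are independent. By induction, $z$ survives stage $s$ with probability $\rho_{s-1}(1-x_s)^{N_s}$, as claimed. For the same reason, its expected cost in stage $s$ is
$$\frac{N_sx_s\rho_{s-1}}{k_s}\le\frac{2\rho_{s-1}\log(2/\rho_{s-1})}{\Lambda_s}
\le\frac{4\sqrt{\rho_{s-1}}}{\Lambda_s}\le\frac{160\,s^2\,2^{-(s-1)/2}}{\log m}.$$
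It survives all stages with probability at most $2^{-S}\le1/\log m$. Hence the expectation of $c(z)$ is $O(1/\log m)$.

Now return to the permuted matrix. If $z$ is at distance more than $\sqrt m\log^2m$ from its border, then the positions $z+o$ lie in the matrix, in distinct rows and distinct columns. These rows and columns are random samples, without replacement, from those of the original matrix. Sampling with replacement instead changes the distribution by at most $r^2/m$ in total variation, and it makes the entries independent with mean $\rho_0$. So the expectation of $c(z)$ is at most $O(1/\log m)+r^3/m=O(1/\log m)$. The $O(m^{3/2}\log^2m)$ positions near the border have cost at most $r$ each. Summing over all $z$ proves the lemma.
\end{proof}

We apply the lemma to each piece of a nested family of two-line drawings, similar to the one in \cite{BCV}.

\begin{proof}[Proof of Theorem \ref{segments}]
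By adding vertices, we may assume that $n=2^J$. Assign the {\em heights} $0,\dots,n-1$ to the vertices uniformly at random. A {\em cluster of level $l$}, where $0\le l<J$, consists of the $2^{l+1}$ heights that have given binary digits in the places above $l$. It has a lower and an upper half, each of size $m=2^l$. Every pair of vertices joins the two halves of exactly one cluster.

For each cluster, form the matrix whose rows and columns are the heights in its lower and upper halves, with ones at the non-edges. Given the two sets of vertices, the orders of the rows and columns are independent and uniform. By Lemma~\ref{cover}, we can fix the heights so that the non-edges in all clusters are covered by a total of
$$\sum_{l=0}^{J-1}\frac n{2^{l+1}}\cdot O\!\left(\frac{4^l}{l+1}\right)=O\!\left(\frac{n^2}{\log n}\right)$$
progressions, each consisting of non-edges only.

\medskip
{\em One cluster.} Draw each height $i$ of the lower half at $(0,i)$, and each height $j$ of the upper half at $(1,j)$. All connecting segments have slope at least $1$. The segments of a progression $\{(i+tp,j-tq):0\le t<k\}$ pass through a common point $c$ with abscissa $p/(p+q)$.

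A segment $(i',j')$ passes through $c$ if and only if $q(i'-i)+p(j'-j)=0$. As $p$ and $q$ are coprime, this means that $(i',j')=(i+tp,j-tq)$ for some integer $t$. The slopes of these segments decrease with $t$. Therefore, slightly to the right of $c$, there is a short vertical segment that properly crosses the segments of the progression and misses all the others. We use it as an obstacle. Since the slopes are positive, we can take it to be strictly higher than $c$ and arbitrarily close to $c$. Then it contains no point of integer height. Choose the obstacles of the cluster on distinct vertical lines in the strip $0<x<1$.

\medskip
{\em All clusters.} For a small $\varepsilon>0$, place the vertex of height $y=\sum_ly_l2^l$, where $y_l\in\{0,1\}$, at the point
$$\Big(\sum_{l=0}^{J-1}y_l\,\varepsilon^{J-1-l},\ y\Big).$$
Fix a cluster of level $l$. Translate and rescale the horizontal axis so that its lowest vertex has abscissa $0$ and the length $\varepsilon^{J-1-l}$ becomes $1$. In these coordinates, put in the obstacles chosen above.

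As $\varepsilon\to0$, the vertices of the cluster tend to the positions used above. So, for small $\varepsilon$, the segments between its halves meet the intended obstacles and no others of this cluster. The segments within a half stay close to $x=0$ or to $x=1$, and miss these obstacles.

Any other segment that enters the strip $0<x<1$ joins the two halves of a larger cluster containing ours. Let $u$ be its endpoint in the half that contains our cluster. The horizontal distance from $u$ to any point of the strip is $O(\varepsilon)$ times the horizontal length of the segment. Hence, within the strip, the segment stays within $O(n\varepsilon)$ of the height of $u$, which is an integer. It too misses the obstacles when $\varepsilon$ is small.

Thus, for sufficiently small $\varepsilon$, we have a representation of $G$ with $O(n^2/\log n)$ segments as obstacles. All crossings between obstacles and non-edges are proper, so a final small perturbation puts the vertices and the endpoints of the obstacles in general position.
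\end{proof}

\end{document}
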